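# Complemented completions of non-commutative bimonoids

Claude

*Autonomous unpublished manuscript*

**Abstract.** Galatos and Přenosil proved that every commutative bimonoid, and every commutative lattice-ordered bimonoid, embeds densely into a complete involutive residuated lattice. They asked whether commutativity can be removed. We prove that every bimonoid has such a completion. We also prove that the lattice-ordered statement fails without commutativity and cannot be repaired by finitely many axioms: it is undecidable whether a finite lattice-ordered bimonoid embeds into an involutive residuated lattice.

## 1. Introduction

A *bimonoid* is a poset with two order-preserving monoid structures $(\cdot,1)$ and $(+,0)$ satisfying the *hemidistributive laws*
$$x(y+z)\le xy+z,\qquad (x+y)z\le x+yz .$$
Omitting the units gives a *bisemigroup*. An *$\ell$-bimonoid* is a bimonoid whose order is a lattice, with $\cdot$ distributing over $\vee$ and $+$ over $\wedge$. Homomorphisms preserve the order and the operations, and embeddings also reflect the order.

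A bimonoid is *complemented* if for each $x$ there are $x^\ell,x^r$ with
$$x^\ell x\le 0,\qquad 1\le x+x^\ell,\qquad xx^r\le 0,\qquad 1\le x^r+x .$$
Complemented bimonoids are term equivalent to involutive residuated pomonoids, and complemented $\ell$-bimonoids to involutive residuated lattices [GP, §2].

### Previous results

Galatos and Přenosil [GP, §3] proved that every *commutative* bimonoid $A$ embeds into a complete commutative involutive residuated lattice in which the elements $ab^r$, with $a,b\in A$, are join dense. If $A$ is an $\ell$-bimonoid, the embedding preserves $\wedge$ and $\vee$. The main task they leave open is their Problem 1:

> Can we embed an arbitrary (not necessarily commutative) bimonoid into a complemented one? In particular, can we find a non-commutative generalization of complemented DM completions?

Shulman [S] proved a categorical embedding theorem, also under a symmetry assumption. The non-commutative results I know of concern special additions. Delpeuch [D] embeds every monoidal category fully into an autonomous one, which for posets covers the case $x+y=xy$, $0=1$. The constructions of Galatos and Raftery [GR] cover certain residuated structures with constant addition (see [GP, §4.1]).

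### New results

In a complemented bimonoid, define $a^{(n)}$ for $n\in\mathbb Z$ by $a^{(0)}=a$, $a^{(n+1)}=(a^{(n)})^r$ and $a^{(n-1)}=(a^{(n)})^\ell$.

A *complemented MacNeille completion* of a bimonoid $A$ is an embedding $h$ of $A$ into a complete involutive residuated lattice in which the *monomials*
$$h(a_1)^{(n_1)}\cdots h(a_k)^{(n_k)}$$
are join dense. Taking complements shows that the corresponding sums are then meet dense. When the target is commutative, the monomials are the elements $h(a)h(b)^r$, so this is exactly the notion of [GP].

Call a completion *generic* if a monomial lies below $0$ in it only when it does so under every homomorphism from $A$ to a complemented bimonoid. Call it *essential* if every bimonoid homomorphism out of it that restricts to an embedding of $A$ is an embedding.

**Theorem A.**

1. Every bimonoid $A$ has a complemented MacNeille completion. Hence bimonoids are exactly the $\{\le,\cdot,1,+,0\}$-subreducts of involutive residuated pomonoids.
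2. Up to a unique isomorphism over $A$, there is exactly one generic completion.
3. There is also an essential completion.
4. Every bisemigroup embeds into a complete involutive residuated lattice.

This answers both parts of Problem 1. Proposition 6 shows that the monomials cannot be replaced by any finite list of terms such as $ab^r$ and $a^\ell b$.

The lattice-ordered half of the commutative theorem does not generalize. Let $\mathrm{Rel}(\Omega)$ be the involutive residuated lattice of all binary relations on a set $\Omega$. Its product is composition and $1$ is the identity relation. Writing $\neg$ for set complement, $R+S=\neg(\neg R\cdot\neg S)$ and $0=\neg1$.

**Theorem B.**

1. There is a finite $\ell$-bimonoid, whose lattice is Boolean, that has no meet-preserving bimonoid embedding into any involutive residuated lattice.
2. Let $\mathsf K$ be any class of involutive residuated lattices containing every $\mathrm{Rel}(\Omega)$. The set of finite $\ell$-bimonoids that embed, as $\ell$-bimonoids, into a member of $\mathsf K$ is not recursively enumerable. In particular, the $\ell$-bimonoid subreducts of $\mathsf K$ have no finite first-order axiomatization.

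For example, $\mathsf K$ may consist of all involutive residuated lattices, of the cyclic ones, or of the distributive ones.

### Sources of the methods

Words in integer-indexed letters, and the cancellation of opposite turns, come from Lambek's pregroups [L]; see also [D]. The passage from a set of words to a complete algebra is the phase semantics of Abrusci [A], or the involutive frames of Galatos and Jipsen [GJ]. The main new step for Theorem A is Lemma 3, which performs the cancellation using only hemidistributivity.

The algebras in Theorem B are modelled on the Boolean monoids that Hirsch and Jackson [HJ] used to prove undecidability of representability by binary relations; see also [N]. The link between embeddability and word problems goes back to Evans [E]. The new step is to recover a group from an embedding into an arbitrary involutive residuated lattice, with no distributivity, cyclicity or relational representation available.

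### Standard facts

We use the following from [GP, §2]. Complements are unique and are preserved by bimonoid homomorphisms. In a complemented bimonoid, $x\mapsto x^r$ and $x\mapsto x^\ell$ are mutually inverse order-reversing maps. They exchange $0$ and $1$, and
$$(xy)^r=y^r+x^r,\qquad (x+y)^r=y^rx^r .$$
Moreover,
$$x\le y+z\iff xz^r\le y\iff y^\ell x\le z, \tag{1}$$
$$xy\le0\iff x\le y^\ell\iff y\le x^r\iff yx^{rr}\le 0. \tag{2}$$
A residuated lattice with an element $0$ is involutive exactly when the maps $x^r=x\backslash0$ and $x^\ell=0/x$ are mutually inverse.

## 2. Words and straightening

Fix a bimonoid $A$. A *letter* is a formal symbol $a^{[n]}$ with *label* $a\in A$ and *degree* $n\in\mathbb Z$. Let $\Sigma^*$ be the free monoid on the letters, with empty word $\varepsilon$. When discussing words, we use $s,t,x,y,z$ for letters and $p,q,u,v,w$ for words.

For $x=a^{[n]}$ put $x^\pm=a^{[n\pm1]}$. Let $\sigma$ be the automorphism of $\Sigma^*$ that raises all degrees by $2$. Two letters of equal degree can be merged:
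$$a^{[n]}*b^{[n]}=\begin{cases}(ab)^{[n]}&n\text{ even},\\ (b+a)^{[n]}&n\text{ odd}.\end{cases}$$
*Rotation* is the bijection of $\Sigma^*$ that sends $xw$ to $w\,\sigma(x)$ and fixes $\varepsilon$.

The *unrolling* of $w$ is the sequence of letters
$$\cdots\sigma^{-1}(w)\;w\;\sigma(w)\;\sigma^2(w)\cdots .$$
Call $w$ *monotone* if degrees never decrease along its unrolling. Equivalently, they never decrease along $w$, and the last exceeds the first by at most $2$.

Let $a_1,\dots,a_m$ be the labels of the degree $0$ letters of the unrolling, read from left to right. Let $b_1,\dots,b_n$ be the labels of its degree $1$ letters, read from right to left. Call $w$ *basic* if it is monotone and
$$a_1\cdots a_m\le b_1+\dots+b_n .$$
An empty product is $1$ and an empty sum is $0$. Thus the basic words are the iterated forward and backward rotations of the words
$$a_1^{[0]}\cdots a_m^{[0]}\,b_n^{[1]}\cdots b_1^{[1]}$$
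for which this inequality holds.

Write $u\to x$ if $ux^+$ is basic.

**Lemma 1.**

(a) Being basic is invariant under rotation and under $\sigma$, and $x\to x$ for every $x$. If $\deg x=\deg y$, then $pxyq$ is basic if and only if $p(x*y)q$ is basic.

(b) If $\varepsilon\to x$ and $pxq$ is basic, then $pq$ is basic.

(c) Let $\deg x=\deg y=n$ and $u\to y$. If all letters of $u$ have degree $\ge n$, then $xu\to x*y$. If all have degree $\le n$, then $ux\to y*x$.

*Proof.* (a) Rotation and $\sigma$ only reindex the unrolling. The word $xx^+$ expresses $a\le a$, where $a$ is the label of $x$. Merging changes neither monotonicity nor the two sides of the inequality.

(b) Let $x$ have label $a$. The hypothesis $\varepsilon\to x$ says $1\le a$ if $\deg x$ is even, and $a\le0$ if it is odd. So deleting $x$ can only lower the product or raise the sum. It also preserves monotonicity.

(c) Applying a power of $\sigma$, assume $n\in\{0,1\}$. Since $uy^+$ is monotone, the degrees in $u$ lie in $\{n,n+1\}$ in the first case and in $\{n-1,n\}$ in the second. So the required words are monotone.

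Let $a,b$ be the labels of $x,y$. Let $\Gamma$ be the product of the labels of the even-degree letters of $u$. Let $\Delta$ be the sum, in reverse order, of the labels of its odd-degree letters. The four cases are:

| Claim | $n$ | Given | Required |
|---|---|---|---|
| $xu\to x*y$ | $0$ | $\Gamma\le b+\Delta$ | $a\Gamma\le ab+\Delta$ |
| $xu\to x*y$ | $1$ | $\Gamma b\le\Delta$ | $\Gamma(b+a)\le\Delta+a$ |
| $ux\to y*x$ | $0$ | $\Gamma\le\Delta+b$ | $\Gamma a\le\Delta+ba$ |
| $ux\to y*x$ | $1$ | $b\Gamma\le\Delta$ | $(a+b)\Gamma\le a+\Delta$ |

Each follows from one application of hemidistributivity. ∎

Write $w\Rightarrow w'$ if $w'$ is obtained from $w$ in finitely many steps, each replacing a possibly empty factor $u$ by a letter $x$ with $u\to x$. Each step produces a single letter. Hence, if $w\Rightarrow z_1\cdots z_m$ in $N$ steps, then $w=w_1\cdots w_m$ with $w_j\Rightarrow z_j$ in at most $N$ steps.

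A *chain* for $yu\Rightarrow x$ consists of letters $y=y_0,y_1,\dots,y_k=x$ and words $v_1,\dots,v_k$, with $k\ge0$, such that
$$y_{i-1}v_i\to y_i\quad(1\le i\le k),\qquad u\Rightarrow v_1\cdots v_k .$$

**Lemma 2.** If $\varepsilon\Rightarrow x$, then $\varepsilon\to x$. If $yu\Rightarrow x$, then there is a chain for it.

*Proof.* We use induction on the number of steps. A derivation with no steps occurs only in the second claim, where we take $k=0$. Otherwise let the last step be $z_1\cdots z_m\to x$, and factor the initial word as $w_1\cdots w_m$ as above.

For the first claim, all $w_j$ are empty, so $\varepsilon\to z_j$ by induction. Delete all the $z_j$ from the basic word $z_1\cdots z_mx^+$ using Lemma 1(b).

For the second, let $w_j=yu'$ be the first nonempty factor. Deleting $z_1,\dots,z_{j-1}$ in the same way gives $z_j(z_{j+1}\cdots z_m)\to x$. Append this step to a chain for $yu'\Rightarrow z_j$. ∎

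The *slope* of the $i$th step of a chain is $\deg y_i-\deg y_{i-1}$. It lies in $\{-1,0,1\}$, because $y_{i-1}v_iy_i^+$ is monotone.

**Lemma 3 (Straightening).** In a shortest chain for $yu\Rightarrow x$, either all slopes equal $1$ or all slopes are $\le0$.

*Proof.* Otherwise there are consecutive steps
$$sv\to t,\qquad tv'\to s'$$
of which exactly one has slope $1$. We find $v''$ with $vv'\Rightarrow v''$ and $sv''\to s'$. This shortens the chain, a contradiction.

*Case 1: $\deg t=\deg s+1$ and $\deg s'\le\deg t$.* Rotating $svt^+$ backwards shows that $t^-sv$ is basic. Put $z=t^-*s$. Then $zv$ is basic, and rotating it gives $v\to z^+$.

Put $p=\sigma^{-1}(v's'^+)$. Rotating $tv's'^+$ backwards shows that $pt$ is basic, that is, $p\to t^-$. All letters of $p$ have degree at most $\deg s'-1\le\deg t^-$. Lemma 1(c) therefore gives $ps\to z$. Rotating the basic word $psz^+$ forwards gives $sz^+v'\to s'$. Take $v''=z^+v'$.

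*Case 2: $\deg t\le\deg s$ and $\deg s'=\deg t+1$.* Rotating $tv's'^+$ backwards shows that $s'^-tv'$ is basic. Put $z=s'^-*t$. Then $zv'$ is basic, so $v'\to z^+$.

All letters of $sv$ have degree at least $\deg s\ge\deg t$. Lemma 1(c) therefore gives $s'^-sv\to z$. Rotating the basic word $s'^-svz^+$ gives $svz^+\to s'$. Take $v''=vz^+$. ∎

## 3. The completions

Let $\eta_n$ be the letter $1^{[n]}$ for even $n$ and $0^{[n]}$ for odd $n$. A *pole* is a set $P\subseteq\Sigma^*$ satisfying:

* **(P1)** $P$ contains all basic words, and $xw\in P\iff w\,\sigma(x)\in P$.
* **(P2)** If $ux^+\in P$ and $xv\in P$, then $uv\in P$.
* **(P3)** If $\deg x=\deg y$ and $xyw\in P$, then $(x*y)w\in P$.
* **(P4)** If $w\in P$, then $\eta_nw\in P$ for all $n$.

A pole is *faithful* if $a^{[0]}b^{[1]}\in P$ implies $a\le b$. A pole will be the set of monomials that lie below $0$.

**Proposition 4.** The set
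$$P_0=\{ux^+: u\Rightarrow x\}\cup\{\text{basic words}\}$$
is the least pole, and it is faithful.

*Proof.* Note that $ux^+\in P_0$ if and only if $u\Rightarrow x$. By Lemma 2, the words of length at most one in $P_0$ are basic. Also $P_0$ is invariant under $\sigma$ and $\sigma^{-1}$.

**(P1).** We need only consider words of length at least two. Let $yux^+\in P_0$, and take a chain for $yu\Rightarrow x$. Rotating its steps gives $v_iy_i^+\to y_{i-1}^+$. Hence
$$ux^+\Rightarrow v_1\cdots v_ky_k^+\Rightarrow y^+,$$
so $ux^+\sigma(y)\in P_0$. Thus $P_0$ is closed under rotation. On words of length $m$, inverse rotation consists of $m-1$ rotations followed by $\sigma^{-1}$. This proves (P1).

**(P2).** We first show that
$$w\Rightarrow w'\ \text{ and }\ w'\in P_0\quad\text{imply}\quad w\in P_0. \tag{3}$$
By induction and (P1), it suffices to show that $u\to x$ and $xq\in P_0$ imply $uq\in P_0$. If $q=q'y^+$, then $uq'\Rightarrow xq'\Rightarrow y$, as required. If $q=\varepsilon$, then $x$ is basic. So is $\sigma(x)$, which means $\varepsilon\to x^+$. Deleting $x^+$ from $ux^+$ by Lemma 1(b) shows that $u$ is basic. This proves (3).

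Now $ux^+\in P_0$ gives $uv\Rightarrow xv$, so (P2) follows from (3).

**(P3).** If $xyw\in P_0$, rotation gives $yw\Rightarrow x^+$. Since $\deg x=\deg y$, the slopes of any chain for this sum to $1$. By Lemma 3, a shortest chain has exactly one step. So $yv\to x^+$ and $w\Rightarrow v$ for some $v$. Then $xyv$ is basic, and hence so is $(x*y)v$. By (3), $(x*y)w\in P_0$.

**(P4).** We have $\eta_n\to\eta_{n\pm1}$ for all $n$. Indeed, these relations express the inequalities
$$0\cdot1\le0,\qquad 1\cdot0\le0,\qquad 1\le0+1,\qquad 1\le1+0 .$$
If $w=xw'$ with $\deg x=m$, it follows that $\eta_nw\Rightarrow\eta_mxw'\Rightarrow xw'$, since $\eta_m*x=x$. So (3) applies. If $w=\varepsilon\in P_0$, then $1\le0$, and every $\eta_n$ is basic.

**Faithfulness.** Take a shortest chain for $a^{[0]}\Rightarrow b^{[0]}$. Its slopes sum to $0$, so by Lemma 3 they all equal $0$. Since $\varepsilon\Rightarrow v_1\cdots v_k$, Lemmas 2 and 1(b) allow us to delete every $v_i$. This leaves relations $y_{i-1}\to y_i$ between letters of degree $0$, which are inequalities between their labels. Hence $a\le b$.

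**Minimality.** Every pole satisfies the analogue of (3), by (P1) and (P2), and contains each $xx^+$. So it contains $P_0$. ∎

For a homomorphism $h$ from $A$ to a complemented bimonoid $B$, let $\hat h:\Sigma^*\to(B,\cdot,1)$ be the monoid homomorphism with $\hat h(a^{[n]})=h(a)^{(n)}$. Put
$$P_h=\{w:\hat h(w)\le0\}.$$

**Proposition 5.**

(a) For every pole $P$ there are a complete involutive residuated lattice $B_P$ and a homomorphism $\iota:A\to B_P$ such that the monomials are join dense and $P_\iota=P$. The map $\iota$ is an embedding if and only if $P$ is faithful.

(b) Every $P_h$ is a pole. If $h:A\to B$ is a complemented MacNeille completion, there is a unique isomorphism $B\cong B_{P_h}$ over $A$.

Thus the complemented MacNeille completions of $A$, up to isomorphism over $A$, correspond bijectively to the faithful poles.

*Proof.* (a) For $X\subseteq\Sigma^*$ put
$$X^r=\{w:Xw\subseteq P\},\qquad X^\ell=\{w:wX\subseteq P\}.$$
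By (P1), $X^r=(\sigma X)^\ell$. So the sets of the form $X^r$ are the same as those of the form $X^\ell$. Call them *closed*. The least closed set containing $X$ is $\gamma X=X^{r\ell}=X^{\ell r}$.

If $Z=X^r=Y^\ell$ is closed, then so are
$$\{w:pw\in Z\}=(Xp)^r\qquad\text{and}\qquad\{w:wp\in Z\}=(pY)^\ell .$$
It follows that $(\gamma X)(\gamma Y)\subseteq\gamma(XY)$ for all $X,Y$. Therefore the closed sets form a complete residuated lattice $B_P$, with product $X\cdot Y=\gamma(XY)$, unit $\gamma\{\varepsilon\}$, and residuals
$$X\backslash Z=\{w:Xw\subseteq Z\},\qquad Z/X=\{w:wX\subseteq Z\}.$$
Take $0=P=\{\varepsilon\}^r$. Then $X\backslash0=X^r$ and $0/X=X^\ell$, so $B_P$ is involutive.

Write $[w]=\gamma\{w\}$, so that $[uv]=[u]\cdot[v]$. We claim that
$$[x]^r=[x^+],\qquad [xy]=[x*y]\ \text{ if }\deg x=\deg y,\qquad [\eta_n]=1. \tag{4}$$

For the first equation, $xx^+\in P$ gives $[x^+]\subseteq[x]^r$. Conversely, (P2) says that $\{x\}^r\subseteq\{x^+\}^{\ell r}$.

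For the other two it suffices to show
$$xyw\in P\iff(x*y)w\in P,\qquad w\in P\iff\eta_nw\in P .$$
The forward implications are (P3) and (P4). The backward implications follow from (P2), using the basic words $xy(x*y)^+$ and $\eta_n^+$. This proves (4).

Define $\iota(a)=[a^{[0]}]$. By (4) in degree $0$, $\iota$ preserves $\cdot$ and $1$. By (4) in degree $1$,
$$\iota(a+b)^r=\iota(b)^r\iota(a)^r=(\iota(a)+\iota(b))^r,\qquad \iota(0)^r=1,$$
so it preserves $+$ and $0$. Also
$$\iota(a)\le\iota(b)\iff\iota(a)\iota(b)^r\le0\iff a^{[0]}b^{[1]}\in P .$$
So $\iota$ preserves the order, and reflects it exactly when $P$ is faithful. Finally, $\hat\iota(w)=[w]$. Hence $P_\iota=P$, and each closed set $X$ is the join of the monomials $[w]$ with $w\in X$.

(b) Rotation invariance of $P_h$ follows from (2). Every basic word is an iterated rotation of a word with value $h(a)h(b)^r$ for some $a\le b$. This gives (P1). For (P2), $ux^+\in P_h$ means $\hat h(u)\le\hat h(x)$. Conditions (P3) and (P4) follow from the De Morgan laws.

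Now let $h$ be a completion, and put $D_b=\{w:\hat h(w)\le b\}$ for $b\in B$. If $X\subseteq\Sigma^*$ and $b=\bigvee\hat h(X)$, then $X^r=D_{b^r}$. By join density, $b=\bigvee\hat h(D_b)$ for every $b$. So the closed sets are exactly the sets $D_b$, and $\gamma X=D_{\bigvee\hat h(X)}$.

Thus $b\mapsto D_b$ is an order isomorphism that preserves $\cdot$, $1$ and $0$, and sends $h(a)$ to $\iota(a)$. It therefore preserves the remaining operations too. It is unique because an isomorphism over $A$ is determined on monomials and preserves joins. ∎

### Proof of Theorem A

(1) Apply Proposition 5(a) to the faithful pole $P_0$.

(2) By Proposition 5, the poles are exactly the sets $P_h$. So a completion is generic exactly when its pole is the least pole $P_0$. Existence and uniqueness follow from Propositions 4 and 5.

(3) The union of a nonempty chain of faithful poles is a faithful pole. By Zorn's lemma there is a maximal faithful pole $P$.

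Let $g$ be a bimonoid homomorphism out of $B_P$ such that $g\iota$ is an embedding. The image of $g$ is complemented, so $P_{g\iota}$ is a faithful pole containing $P$. Hence it equals $P$.

Suppose $g(X)\le g(Y)$. For $u\in X$ and $v\in Y^r$ we get $g([uv])\le g(Y)g(Y^r)\le0$, so $uv\in P$. Thus $X\subseteq Y^{r\ell}=Y$, and $g$ is an embedding.

(4) For a bisemigroup, require in addition that basic words contain letters of both even and odd degree, and omit (P4). Then $\varepsilon\to x$ never holds, so Lemma 1(b) is vacuous. In the table for Lemma 1(c), an empty $\Gamma$ or $\Delta$ is left out, and the implication then holds because the operations preserve the order. The proofs of Lemmas 1–3 and Propositions 4 and 5(a) are otherwise unchanged, with the statements about $\eta_n$ and the units of $A$ omitted. ∎

**Remark.** Suppose $A$ is commutative. The words whose even-degree labels have product below the sum of their odd-degree labels form a faithful pole; (P2) is hemidistributivity. Its algebra is commutative, so it is the completion of [GP].

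### Sharpness of the density condition

The commutative completion of a finite commutative bimonoid is finite [GP, §3.1]. Without commutativity, finiteness is lost.

**Proposition 6.** There is a five-element bimonoid $A$ all of whose complemented extensions are infinite. Consequently, the values on $A$ of finitely many terms are never join dense in a complemented extension of $A$.

*Proof.* Let $A$ consist of the five two-sided ideals of the ring of upper triangular $2\times2$ matrices over $\mathbb F_2$, with inclusion, ideal product and ideal sum. It is a bimonoid, since $I(J+K)=IJ+IK\subseteq IJ+K$, and symmetrically.

Let $a$ be the ideal spanned by the matrix units $E_{12},E_{22}$, and let $b$ be spanned by $E_{11},E_{12}$. Then
$$ab=0,\qquad a+b=1,\qquad ba\ne0 .$$
In any complemented extension, (1) and (2) give $a^{rr}\le b^r\le a$ and $a\not\le b^r$. Since $c\mapsto c^{rr}$ is an order automorphism, $a>a^{(2)}>a^{(4)}>\cdots$. The last claim holds because a poset with a finite join-dense subset is finite. ∎

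## 4. Lattice-ordered bimonoids

We now show that embedding $\ell$-bimonoids into involutive residuated lattices includes the problem of embedding cancellative monoids, and more generally cancellative categories, into groups.

### 4.1 The algebra of a cancellative category

Let $C$ be a nonempty small category with object set $I$ and identities $e_i$. We write composition from left to right. Assume that $C$ is *cancellative*: each of $fg=fg'$ and $gf=g'f$ implies $g=g'$.

For all $i,j\in I$ take a new symbol $\omega_{ij}$, and put $H_{ij}=C(i,j)\cup\{\omega_{ij}\}$. Let $H$ be the disjoint union of these *blocks*. We call the elements of $H$ *atoms*.

The product of two atoms is a subset of $H$. For arrows $f:i\to j$ and $g:j\to k$, define
$$\begin{aligned}
f\cdot g&=\{fg\}, & f\cdot\omega_{jk}&=H_{ik}\setminus fC(j,k),\\
\omega_{ij}\cdot\omega_{jk}&=H_{ik}, & \omega_{ij}\cdot g&=H_{ik}\setminus C(i,j)g .
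\end{aligned}$$
The product is empty when the middle indices differ. Extend it to subsets of $H$ by taking unions, and identify atoms with singletons. Let $A(C)$ be the power set of $H$ with this product and with
$$1=\{e_i:i\in I\},\qquad 0=\neg1,\qquad X+Y=\neg(\neg X\cdot\neg Y).$$

Cancellativity gives the following property.

$(\dagger)$ For an arrow $f:i\to j$, the sets $f\cdot s$ with $s\in H_{jk}$ are pairwise disjoint and cover $H_{ik}$. The mirror statement holds for the sets $s\cdot f$.

**Lemma 7.** $A(C)$ is an $\ell$-bimonoid.

*Proof.* The set $1$ is a unit by the definition of the product. We check associativity on three atoms with matching indices.

For three arrows it holds in $C$. If exactly one factor is some $\omega_{jk}$, consider the set of composites obtained by letting that factor range over $C(j,k)$ instead. By $(\dagger)$, both bracketings give the complement of this set in the relevant block.

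If at least two factors are $\omega$'s, both bracketings give the whole block. This follows from three facts about products with matching indices: a product involving an $\omega$ contains an $\omega$; a product of two $\omega$'s is a whole block; and a whole block times an atom, on either side, is a whole block.

The product distributes over unions. By De Morgan's laws, $+$ is associative, has unit $0$, and distributes over intersections.

For hemidistributivity we show that, for atoms $a,b,c,d$,
$$(a\cdot b)\cap(c\cdot d)\ne\varnothing\quad\Longrightarrow\quad c\in a\cdot s\ \text{ and }\ b\in s\cdot d\ \text{ for some atom } s. \tag{5}$$
Here $a\in H_{ij}$, $b\in H_{jl}$, $c\in H_{ik}$ and $d\in H_{kl}$ for some indices. Take $s=\omega_{jk}$ if that works.

If $c\notin a\cdot\omega_{jk}$, then $a$ is an arrow and $c=as$ for an arrow $s$. So $a\cdot b$ meets $a\cdot(s\cdot d)$, and $(\dagger)$ gives $b\in s\cdot d$. The case $b\notin\omega_{jk}\cdot d$ is symmetric. This proves (5).

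Suppose that some atom lies in $X(Y+Z)$ but not in $XY+Z$. It then lies in $(a\cdot b)\cap(c\cdot d)$ for some $a\in X$, $b\in Y+Z$, $c\notin XY$ and $d\notin Z$. Take $s$ as in (5). Since $c\notin XY$, we have $s\notin Y$. Thus $b\in\neg Y\cdot\neg Z$, contradicting $b\in Y+Z$. The other hemidistributive law follows by left–right symmetry. ∎

### 4.2 When $A(C)$ embeds

**Theorem 8.** For a cancellative category $C$ the following are equivalent.

(i) $C$ has a faithful functor to a group.

(ii) $A(C)$ embeds as an $\ell$-bimonoid into some $\mathrm{Rel}(\Omega)$.

(iii) $A(C)$ has a bimonoid embedding into an involutive residuated lattice that preserves binary meets.

*Proof.* **(i) ⇒ (ii).** Let $F:C\to G$ be faithful. Enlarging $G$, assume that it is infinite and has larger cardinality than the set of arrows. Put $G_f=\{F(f)\}$ for an arrow $f$, and $G_{\omega_{ij}}=G\setminus F(C(i,j))$. For fixed $i,j$, the sets $G_s$ with $s\in H_{ij}$ partition $G$ into nonempty sets.

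For atoms $s,t$ with matching indices,
$$G_sG_t=\bigcup_{a\in s\cdot t}G_a .$$
If one of them is an arrow, this holds because translations are bijections. If both are $\omega$'s, then for each $g\in G$ the sets $G_s$ and $gG_t^{-1}$ intersect, because their complements have cardinality less than $|G|$. So $G_sG_t=G$.

Let $\Omega=I\times G$. For $s\in H_{ij}$ put
$$R_s=\{((i,g),(j,gg')):g\in G,\ g'\in G_s\}.$$
These nonempty relations partition $\Omega^2$. So $X\mapsto\bigcup_{s\in X}R_s$ is a Boolean embedding. It preserves $\cdot$ and $1$, and hence also $+$ and $0$.

**(ii) ⇒ (iii)** is immediate.

**(iii) ⇒ (i).** Regard $A(C)$ as a sub-bimonoid of an involutive residuated lattice $B$, with the same binary meets. Put
$$0_i=e_i\cdot0\cdot e_i=H_{ii}\setminus\{e_i\}.$$
Then $e_i\not\le0_i$. For each arrow $f:i\to j$, property $(\dagger)$ gives
$$0_i\cdot f=H_{ij}\setminus\{f\}=f\cdot0_j. \tag{6}$$

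*Step 1: approximate inverses.* For an arrow $f:i\to j$, define in $B$
$$\rho_f=e_j(\neg f)^re_i,\qquad\lambda_f=e_j(\neg f)^\ell e_i .$$
By $(\dagger)$, $f\notin0\cdot f$ and $f\notin f\cdot0$. That is, $f\le1+\neg f$ and $f\le\neg f+1$. By (1), $f(\neg f)^r\le1$ and $(\neg f)^\ell f\le1$. Hence
$$f\rho_f\le e_i,\qquad\lambda_ff\le e_j. \tag{7}$$

We have $\varnothing\cdot H_{ji}=\varnothing\le0$, and $\varnothing=\neg f\wedge f$ in $B$. So $H_{ji}\le\varnothing^r=(\neg f)^r\vee f^r$. Therefore
$$e_i\le H_{ii}=fH_{ji}e_i\le f(\neg f)^re_i\vee e_iff^re_i\le f\rho_f\vee0_i .$$
Together with the symmetric argument, this gives
$$e_i\le f\rho_f\vee0_i,\qquad e_j\le\lambda_ff\vee0_j. \tag{8}$$
Finally, if $g:i\to j$ is an arrow different from $f$, then $g\le\neg f$, so
$$g\rho_f\le0_i. \tag{9}$$

*Step 2: a groupoid.* Form a directed graph on $I$. For each arrow $f:i\to j$ it has an edge $f$ from $i$ to $j$, and two formal edges $\rho_f,\lambda_f$ from $j$ to $i$.

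Each path $p$ has a value $|p|\in B$, the product of the elements named by its edges. The empty path at $i$ has value $e_i$. Then $|pq|=|p||q|$ for composable paths.

Call the following closed paths *relators*:
$$f\,\rho_f,\qquad\lambda_f\,f,\qquad f\,g\,\rho_{fg}\quad(f,g\text{ composable}).$$
Let $\mathcal G$ be the quotient of the path category obtained by identifying each relator with the empty path at its base point. The first two kinds of relator make every edge invertible, so $\mathcal G$ is a groupoid. The third makes the evident map $C\to\mathcal G$ a functor.

A groupoid is equivalent to a disjoint union of groups, so it has a faithful functor to their direct product. It therefore suffices to show that $C\to\mathcal G$ is faithful.

Write $p\nearrow q$ if $q$ is obtained from $p$ by finitely many insertions of relators. By (7),
$$p\nearrow q\quad\text{implies}\quad|q|\le|p|. \tag{10}$$
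The results of two single insertions into the same path can be made equal by one further insertion each, namely by performing both. So insertion has the Church–Rosser property: if $p$ and $p'$ are equal in $\mathcal G$, then $p\nearrow q$ and $p'\nearrow q$ for some $q$.

*Step 3: an invariant.* Call a closed path $p$ at $i$ *good* if

* (α) $e_i\le|p|\vee0_i$, and
* (β) $|p'|\,0_k\,|p''|\le0_i$ for every splitting $p=p'p''$ at a vertex $k$.

Empty paths are good. Every relator satisfies (α), by (8). It also satisfies (β). Indeed, one of $p',p''$ consists only of arrows of $C$, possibly none. By (6) we can move $0_k$ across that part, obtaining $0_i|p|$ or $|p|0_i$. This is below $0_i$ by (7).

Now let $p=p_1p_2$ be good, and let $q=p_1\tau p_2$, where $\tau$ is a relator at $k$. We show that $q$ is good. By (α) for $\tau$ and (β) for $p$,
$$|p|=|p_1|\,e_k\,|p_2|\le|q|\vee|p_1|\,0_k\,|p_2|\le|q|\vee0_i .$$
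With (α) for $p$, this gives (α) for $q$.

For (β), consider a splitting of $q$. If it lies inside $\tau$, apply (β) for $\tau$ and then (β) for $p$. If it lies outside $\tau$, use $|\tau|\le e_k$ and then (β) for $p$.

Hence every path obtained from an empty path by insertions is good.

*Step 4: faithfulness.* Suppose that distinct arrows $f,g:i\to j$ become equal in $\mathcal G$. Then the path $g\rho_f$ equals the empty path at $i$ in $\mathcal G$. By Steps 2 and 3, there is a good path $q$ with $g\rho_f\nearrow q$. By (10) and (9), $|q|\le0_i$. Now (α) gives $e_i\le0_i$, a contradiction. ∎

### 4.3 Proof of Theorem B

(1) Let $C$ have objects $1,2,3$. Besides the identities, its arrows are $a,b:1\to2$, $y_1,\dots,y_4:2\to3$ and $z_1,\dots,z_5:1\to3$. Composition is given by
$$\begin{array}{c|cccc}
 &y_1&y_2&y_3&y_4\\\hline
a&z_1&z_2&z_3&z_4\\
b&z_2&z_1&z_5&z_3
\end{array}$$
No row or column has a repeated entry, so $C$ is cancellative.

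Consider any functor from $C$ to a group, and put $s=a^{-1}b$ there. The table gives $y_1=sy_2$, $y_2=sy_1$ and $y_3=sy_4$. So $s^2=1$ and $y_4=sy_3$, whence $z_4=ay_4=by_3=z_5$. Thus the functor is not faithful.

By Lemma 7 and Theorem 8, $A(C)$ is the required $\ell$-bimonoid. Its lattice is Boolean with $23$ atoms.

(2) By Theorem 8, $A(C)$ embeds into a member of $\mathsf K$ exactly when $C$ has a faithful functor to a group. For finite $C$, the algebra $A(C)$ is finite and computable from $C$. So it suffices to show that the finite cancellative categories with such a functor are not recursively enumerable. We give the argument, which follows the idea of [E].

By the Novikov–Boone theorem [B], there is a finitely presented group $G$ with undecidable word problem. Write it as a finitely presented monoid $\langle S\mid\tau=1\ (\tau\in R)\rangle$. The words equal to $1$ in $G$ are recursively enumerable, so the words different from $1$ are not.

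Given $w\in S^*$, let $W$ consist of $\varepsilon$, the generators, and all prefixes of $w$ and of the words in $R$. Then $W\subseteq WW$. Call an equivalence relation $\sim$ on the finite set $WW$ *suitable* if:

* $\tau\sim\varepsilon$ for all $\tau\in R$, and $w\not\sim\varepsilon$;
* for all $u,v,v'\in W$, we have $v\sim v'\iff uv\sim uv'\iff vu\sim v'u$.

A suitable relation defines a finite cancellative category $C_\sim$ on the objects $1,2,3$. Both $C_\sim(1,2)$ and $C_\sim(2,3)$ are copies of $W/{\sim}$, and $C_\sim(1,3)=WW/{\sim}$. The only other arrows are identities, and composition is concatenation. The finite list of these categories is computable from $w$.

We claim that $w\ne1$ in $G$ if and only if some $C_\sim$ has a faithful functor to a group.

If $w\ne1$, equality in $G$ is a suitable relation, and evaluation in $G$ is a faithful functor.

Conversely, a faithful functor from $C_\sim$ to a group $G'$ gives maps $\alpha,\beta:W\to G'$ and $\theta:WW\to G'$ with
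$$\alpha(u)\beta(v)=\theta(uv),\qquad\theta(p)=\theta(q)\iff p\sim q .$$
Put $\varphi(p)=\theta(p)\theta(\varepsilon)^{-1}$. For $u,v\in W$,
$$\theta(u)\theta(\varepsilon)^{-1}\theta(v)=\alpha(u)\beta(\varepsilon)\bigl(\alpha(\varepsilon)\beta(\varepsilon)\bigr)^{-1}\alpha(\varepsilon)\beta(v)=\theta(uv),$$
so $\varphi(uv)=\varphi(u)\varphi(v)$. By induction on prefixes, $\varphi$ agrees on $W$ with the homomorphism $S^*\to G'$ extending $\varphi|_S$. That homomorphism sends every $\tau\in R$ to $1$, but does not send $w$ to $1$. So $w\ne1$ in $G$, which proves the claim.

An enumeration of the finite cancellative categories with a faithful functor to a group would therefore yield an enumeration of the words different from $1$ in $G$. This is impossible.

Finally, a first-order sentence can be evaluated effectively in a finite algebra. So no such sentence defines the $\ell$-bimonoid subreducts of $\mathsf K$, even among finite $\ell$-bimonoids. ∎
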